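\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CL}{\mathbf{CL9}}
\newcommand{\sqc}{\bigtriangleup}
\newcommand{\sqd}{\bigtriangledown}
\newcommand{\elz}[1]{\lVert #1\rVert}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short soundness and completeness proof for\\
computability logic with sequential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{computability logic}, a formula describes a game between a machine
and its environment, and it is valid if the game can be won algorithmically
whatever the atoms mean. Japaridze proved that the system $\CL$ derives exactly
the valid propositional formulas built with negation and the parallel, choice
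and sequential connectives.

This paper gives a short proof of that theorem, including the effective
extraction of uniform solutions and the special form of the counterexamples.
No auxiliary calculus and no translation of proofs is used. One bookkeeping
lemma serves both players. For completeness, the occurrences of general atoms
are numbered, and the environment's move in each occurrence is the number of
that occurrence. The machine can then link two occurrences only by naming each
of them in the other, which amounts to an application of the rule Match.
\end{abstract}

\noindent\emph{MSC}: primary: 03B47; secondary: 03B70; 03F50; 68Q10; 91A05

\medskip
\noindent\emph{Keywords}: Computability logic; Game semantics; Sequential
operators; Completeness

\section{Introduction}

Computability logic \cite{Jap03,Japfin} treats computational problems as games
played by a machine $\top$ against an environment $\bot$. Its \emph{elementary}
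atoms stand for predicates, which are games without moves, and its
\emph{general} atoms stand for arbitrary problems. Besides negation, which
exchanges the roles of the players, we shall deal with three groups of
connectives:
\begin{itemize}
\item \emph{Parallel} ($\wedge,\vee$): all components are played at once.
\item \emph{Choice} ($\sqcap,\sqcup$): one player selects the component to be
played.
\item \emph{Sequential} ($\sqc,\sqd$): one player may abandon the current
component for the next.
\end{itemize}
The main theorem of Japaridze's paper \cite{Japseq} says that a four-rule system
$\CL$ is sound and complete for this language.

The proof in \cite{Japseq} follows the method of \cite{Japtocl1,Japtocl2}.
Soundness is obtained through a second calculus in an enlarged language. It also
uses a second machine model, and hence the closure of static games under the
sequential operations. Completeness is first proved for formulas without general
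atoms, with the help of three more calculi. General atoms are then expanded into
formulas called molecules, and a long case analysis turns a proof of the
expanded formula into a proof of the original one. The completeness proofs for
the first-order system of \cite{Japtcs2} and for the system with toggling
connectives \cite{Japtog} also pass through the fragment without general atoms.

Simplifications are known for some related results. The short proof in
\cite{Japsimp} concerns a basic fragment and gives completeness only for uniform
validity. Mezhirov and Vereshchagin \cite{MV} shorten the completeness proof for
the positive intuitionistic fragment. The paper \cite{Japlmcs} characterizes
uniform validity by abstract resource semantics, where pairing two atoms is
itself a move, and \cite{Jap18} axiomatizes the parallel and choice connectives
in cirquent calculus.

Here we prove the full theorem of \cite{Japseq} working with $\CL$ alone. Several
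ingredients come from \cite{Japtocl1,Japtocl2,Japseq}: reading a proof upwards as
a strategy, implementing Match by copycat, the molecules, and the diagonalization
over machines. The idea that the environment should make the plays in different
occurrences of an atom differ goes back to Blass \cite{Bla92}. It is used, for
example, in \cite{Japtam}, and it is the informal motivation that \cite{Japseq}
gives for its translation of proofs. The simplification comes from three changes.
\begin{itemize}
\item The environment's move in a molecule is fixed in advance: it is the number
of the occurrence. This gives a four-line counterstrategy for an arbitrary
unprovable formula, in place of both stages of the completeness proof.
\item Moves are always located in the tree of the original formula. One lemma
(Lemma~\ref{track}) then connects plays with the rules of $\CL$, for either
player and at any speed of play.
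\item The static property is applied only to atoms (Lemma~\ref{copy}). So neither
the closure theorem nor the equivalence of machine models is needed.
\end{itemize}
The only result of computability logic that we quote is that strict games are
static. It serves to confirm that our counterexample counts as an interpretation.

\section{Formal definitions}

The concepts in this section are those of \cite{Japfin} and, for the sequential
operations, of \cite{Japseq}.

The letter $\wp$ ranges over the players $\top,\bot$, and $\neg\wp$ is the
adversary of $\wp$. A {\bf run} is a finite or infinite sequence of moves
(strings), each labeled with the player who made it. A {\bf position} is a finite
run. Reversing all labels in $\Gamma$ gives $\neg\Gamma$. A {\bf constant game}
consists of a set of {\bf legal} runs and a winner for each of them. A run is
legal iff all its nonempty finite initial segments are, and no legal run contains
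the special move $\spadesuit$. An illegal run is lost by the player who made the
first illegal move in it.

A {\bf valuation} $e$ assigns positive integers to the variables, and a
{\bf game} $A$ assigns a constant game $e[A]$ to every valuation. A game is
{\bf finitary} if it depends on finitely many variables. It is {\bf elementary},
or a {\bf predicate}, if only the empty run is ever legal. In that case ``true''
means ``won by $\top$''.

A run $\Delta$ is a {\bf $\wp$-delay} of $\Gamma$ if each player makes the same
sequence of moves in both and, whenever the $n$th move of $\wp$ comes after the
$k$th move of $\neg\wp$ in $\Gamma$, it does so in $\Delta$. A game $A$ is
{\bf static} if, in each $e[A]$ and for either $\wp$, every $\wp$-delay of a run
won by $\wp$ is won by $\wp$. Every {\bf strict} game, that is, one where in each
legal position at most one player has legal moves, is static
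\cite[Proposition~4.8]{Jap03}.

\begin{definition}\label{ops}
The operations are defined on constant games, and extend to all games by
commuting with $e[\cdot]$. A run $\Gamma$ is legal in $\neg A$ iff $\neg\Gamma$ is
legal in $A$, and $\top$ wins it iff $\bot$ wins $\neg\Gamma$ in $A$.

We call $\top$ the {\bf owner} of $\sqcup,\sqd$ and $\bot$ the owner of
$\sqcap,\sqc$. In the games below, a move is either {\bf passed} to a component
or {\bf kept}. A move that is not provided for is {\bf ill-formed}. A run is legal
iff it has no ill-formed move and the run passed to each component is legal
there. The winning conditions refer to legal runs.
\begin{enumerate}
\item $A_1\wedge\ldots\wedge A_n$ and $A_1\vee\ldots\vee A_n$. A move $i.\alpha$
is passed to $A_i$ as $\alpha$. Player $\top$ wins iff it wins in every
component (for $\wedge$) or in some component (for $\vee$).
\item $A_1\sqcap\ldots\sqcap A_n$ and $A_1\sqcup\ldots\sqcup A_n$. A first move
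$i\in\{1,\ldots,n\}$ made by the owner is kept, and is called a {\bf choice}. All
later moves are passed unchanged to $A_i$, and the winner is the winner in $A_i$.
If no choice is made, the owner loses.
\item $A_0\sqc\ldots\sqc A_n$ and $A_0\sqd\ldots\sqd A_n$. The move $\S$, called a
{\bf switch}, is kept provided that, counting it, the owner has made at most $n$
switches and the other player no more than the owner. The owner's switches are
called {\bf leading}. A move $.\alpha$ by a player who has so far made $k$
switches is passed to $A_k$ as $\alpha$. The winner is the winner in $A_l$, where
$l$ is the total number of leading switches.
\end{enumerate}
\end{definition}

An {\bf HPM} is a Turing machine that can make moves and has two additional
read-only tapes, showing a valuation and the current position. In each clock
cycle it makes at most one move, and the environment makes any finite number of
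moves. It {\bf computes} $A$ if, for every valuation $e$ and every behavior of
the environment, the resulting run is won by $\top$ in $e[A]$. A game is
{\bf computable} if some HPM computes it.

\section{Logic $\CL$}

There are infinitely many {\bf elementary atoms} $p,q,\ldots$ and {\bf general
atoms} $P,Q,\ldots$. A {\bf literal} is an atom, a negated atom, or one of the
constants $\top,\bot$. A literal other than a constant is elementary or general
according to its atom. {\bf Formulas} are built from literals by
$\wedge,\vee,\sqcap,\sqcup,\sqc,\sqd$, each taking two or more arguments. An
{\bf interpretation} $^*$ sends elementary atoms to predicates and general atoms
to static games, and extends to formulas by Definition~\ref{ops}. A formula $F$
is {\bf valid} if $F^*$ is computable for every interpretation $^*$.

The first component of a sequential formula is its {\bf head}, and the others
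form its {\bf tail}. A {\bf surface} occurrence is one that lies neither in a tail
nor in the scope of a choice connective. The {\bf elementarization} $\elz{E}$ is
the classical formula defined by the following recursion. The operation
$\elz{\cdot}$ fixes constants and elementary literals, commutes with $\wedge$ and
$\vee$, and sends a sequential formula to the elementarization of its head. It
sends $\sqcap$-formulas to $\top$, and $\sqcup$-formulas and general literals to
$\bot$. We call $E$ {\bf stable} if $\elz{E}$ is a tautology.

A {\bf $\wp$-step} changes one surface subformula whose main connective is owned
by $\wp$. It replaces a choice subformula by one of its components, or deletes
the head of a sequential subformula (if a single component remains, the
connective disappears). A {\bf match} replaces two surface literals $P$ and
$\neg P$ by $q$ and $\neg q$, where $q$ is an elementary atom not occurring in
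the formula. Each step or match lowers the number of occurrences of literals,
with general literals counted twice. So every sequence of steps and matches is
finite.

\begin{definition}
In these terms, the rules of $\CL$ are the following.
\begin{description}
\item[Wait:] Infer a stable formula $E$ from the (possibly empty) set of all
results of a $\bot$-step in $E$.
\item[Choose, Switch:] Infer $E$ from the result of a $\top$-step in $E$, at a
$\sqcup$ or a $\sqd$ respectively.
\item[Match:] Infer $E$ from the result of a match in $E$.
\end{description}
\end{definition}

The theorem to be proved combines Lemmas~\ref{sound} and~\ref{compl} below.

\begin{theorem}[Japaridze \cite{Japseq}]\label{main}
A formula $F$ is provable in $\CL$ iff it is valid. Moreover:

a) From a $\CL$-proof of $F$ one can effectively construct an HPM that computes
$F^*$ for every interpretation $^*$.

b) If $\CL\nvdash F$, then $F^*$ is not computable for some interpretation $^*$
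under which the elementary atoms of $F$ are finitary $\Delta_2$ predicates and
the general atoms of $F$ are games
\[(A^1_1\sqcup\ldots\sqcup A^1_m)\sqcap\ldots\sqcap
  (A^m_1\sqcup\ldots\sqcup A^m_m)\]
with all $A^a_b$ finitary $\Delta_2$ predicates.
\end{theorem}

\section{Preliminaries for the soundness and completeness proofs}

\subsection{Nodes}

Fix a formula $F$ and regard it as a tree, with the root on top and literals as
leaves. By Definition~\ref{ops}, a move enters at the root and is passed down
until it is kept by a node, arrives at a leaf, or turns out to be ill-formed. In
the first two cases it is {\bf well formed} and is made {\bf at} that node or
leaf. This routing is computable from the position and does not depend on what
the atoms mean.

Suppose that constant games are assigned to the atoms. By induction on $F$, a run
is legal iff all its moves are well formed and the run arriving at each leaf is
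legal in the game of that leaf. Given a legal run, we call a leaf {\bf won} or
{\bf lost} according to whether $\top$ wins or loses the run arriving there.

A node $v$ is {\bf open} to $\wp$ if two conditions hold. At each choice node
above $v$, the component containing $v$ has been chosen. At each sequential node
above $v$, the number of switches made by $\wp$ is the index of the component
containing $v$. Then $\wp$ can {\bf play} a move at $v$ by adding the prefixes
that are stripped off on the way to $v$. Note that moves of the adversary never
make $v$ cease to be open to $\wp$.

\subsection{Trackers}

Both of our strategies keep a formula $E$, the {\bf record}, which is initially
$F$ and is changed by steps and matches. It therefore reaches a {\bf final}
value. We identify each occurrence in $E$ with the node of $F$ from which it
comes. In particular, a match renames two leaves in the record, but the games
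played at those leaves stay the same. A node is {\bf discarded} if it lies in a
deleted head or in a rejected component of a choice. A surface literal stays on
the surface until it is discarded.

\begin{definition}
A {\bf $\wp$-tracker} is a strategy for $\wp$ that keeps a record $E$ and
performs, one after another, actions of the following kinds only.
\begin{description}
\item[Step:] Make a $\wp$-step in $E$, and play the corresponding choice or
switch at the node concerned.
\item[Pair:] Make a match in $E$. No move is played.
\item[Play:] Play a move at a surface literal of $E$.
\item[Read:] Take the earliest unread move of the adversary, if there is one. If
it is a choice or a leading switch at an undiscarded node $v$, make the
corresponding $\neg\wp$-step in $E$ and, in the case of a switch, play $\S$
at~$v$.
\end{description}
A tracker stops if an action cannot be carried out.
\end{definition}

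\begin{lemma}\label{track}
Consider any play of a $\wp$-tracker, and let $\Gamma$ be its run.

1. As long as the adversary has made no ill-formed move, each Read can be carried
out, and each move of the tracker is well formed and is made at the intended
node.

2. Let constant games be assigned to the atoms. Suppose that $\Gamma$ is legal and
that Read is performed infinitely often. Let $E_\Gamma$ be the final record with
each won surface literal replaced by $\top$ and each lost one by $\bot$. Then
$\top$ wins $\Gamma$ iff $\elz{E_\Gamma}$ is true.
\end{lemma}

\begin{proof}
Call a move \emph{known} if it is the tracker's own or has been read. We prove
clause~1 by induction on the number of actions, together with this invariant:
\begin{quote}
$(*)$ Apart from renamings, $E$ is $F$ with all known choices and leading
switches carried out. At each undiscarded sequential node, $\wp$ has made as many
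switches as there are known leading switches.
\end{quote}
By $(*)$, all surface nodes of $E$ are open to $\wp$. So a move played at such a
node reaches it, whatever the adversary does in the meantime. This settles Play,
and for Pair there is nothing to check.

In a Step, the node is owned by $\wp$, so all choices or leading switches made at
it are known. Since the node is still present in $E$, the new one is well formed.

Now suppose that a choice or leading switch at an undiscarded node $v$ is being
read. All moves preceding it are known. It reached $v$, so at each choice node
above $v$ the component containing $v$ is known to be chosen. If $v$ lies in
component $k$ of a sequential node, the adversary had made $k$ switches at that
node. Hence at least $k$ leading switches are known there, and exactly $k$
because $v$ is not discarded. Finally, the move was well formed, so the earlier
moves at $v$ have not removed its connective. Thus $v$ is a surface node of $E$
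and the step can be made. In the case of a switch, the tracker's $\S$ is well
formed because it answers a leading switch not answered before.

Each of these actions preserves $(*)$, and so does reading any other well-formed
move.

For clause~2, note that all choices and switches in $\Gamma$ eventually become
known. By $(*)$, the final record has the chosen component in place of each
choice node where a choice was made. A sequential node with $l$ leading switches
now begins with, or has been reduced to, its component $l$. The recursion that
evaluates $\elz{E_\Gamma}$ is therefore the one that determines the winner in
Definition~\ref{ops}.
\end{proof}

\subsection{Copycat}

Consider a play on two boards, one carrying a constant static game $A$ and the
other $\neg A$. We say that $\top$ {\bf copies} if its $n$th move on either
board, whenever it exists, is a later repetition of the $n$th move of $\bot$ on
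the other board. It copies {\bf fully} if, in addition, every move of $\bot$ gets
repeated.

\begin{lemma}\label{copy}
1. If $\top$ copies fully, it wins on at least one board.

2. If $\top$ copies, it does not make the first illegal move of the play.
\end{lemma}

\begin{proof}
1. Let $\Gamma$ and $\Delta$ be the runs in $A$ and $\neg A$. Each player makes
the same moves in $\Gamma$ as in $\neg\Delta$. Suppose that in $\neg\Delta$ the
$k$th $\bot$-move precedes the $n$th $\top$-move. Then the following moves occur
in this order: the $k$th $\bot$-move of $\Gamma$, its copy in $\Delta$, the $n$th
$\bot$-move of $\Delta$, and its copy, the $n$th $\top$-move of $\Gamma$. So
$\Gamma$ is a $\top$-delay of $\neg\Delta$. If $\top$ loses $\Delta$ in $\neg A$,
it wins $\neg\Delta$ in $A$, and hence wins $\Gamma$. This argument does not
assume that the runs are legal.

2. Suppose that $\top$ makes the first illegal move. Cut the play after that
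move, let $\bot$ play $\spadesuit$ on the same board, and let $\top$ make all
outstanding copies. Then $\top$ still loses on that board. The other board was
legal at the cut, and has since received only moves of $\top$, among them
$\spadesuit$. So $\top$ loses there too, contrary to clause~1.
\end{proof}

\section{The soundness of $\CL$}

\begin{lemma}\label{sound}
From a $\CL$-proof of $F$ one can effectively construct an HPM $\mathcal H$ that
computes $F^*$ for every interpretation $^*$.
\end{lemma}

\begin{proof}
Fix one justification for each formula of the proof. Let $\mathcal H$ be the
$\top$-tracker that repeats the following round forever.
\begin{enumerate}
\item If $E$ is derived by Choose, Switch or Match, turn it into its premise by
Step or Pair. If $E$ is derived by Wait, Read.
\item For every matched pair of leaves that are both still in $E$, Play at each
of them, in order, the moves of $\bot$ at the other that have been read but not
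yet copied.
\end{enumerate}
The record is always a formula of the proof, since Read leaves it unchanged or
turns it into a premise of Wait. Each round is a finite computation that uses
only the proof and the run tape. So $\mathcal H$ is an HPM obtained effectively
from the proof. Fix an interpretation $^*$, a valuation $e$, and a run $\Gamma$
generated by $\mathcal H$. We show that $\top$ wins $\Gamma$ in $e[F^*]$.

Suppose that $\Gamma$ is illegal. If its first illegal move were made by
$\mathcal H$, then by Lemma~\ref{track}(1) it would be well formed, and hence an
illegal move at a leaf. That leaf belongs to exactly one matched pair. The two
leaves of the pair carry games $e[P^*]$ and $\neg e[P^*]$, and $\top$ copies on
them, so this contradicts Lemma~\ref{copy}(2). Thus the offender is $\bot$, and
$\top$ wins.

Suppose that $\Gamma$ is legal. The final record $E$ is derived by Wait, as
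otherwise it would change again. So $E$ is stable and Read is performed
infinitely often. Consequently $\top$ copies fully on each matched pair that
survives in~$E$.

Two surface literals $q$ and $\neg q$ of $E$ are never both lost. Indeed, a match
only introduces an atom that is absent from the record. So either the two leaves
were $q$ and $\neg q$ already in $F$, and one of them is true, or they form a
matched pair, and Lemma~\ref{copy}(1) applies. Hence some truth assignment makes
all lost elementary surface literals of $E$ false. Under this assignment the
tautology $\elz{E}$ is true, and every lost surface literal, general or not,
contributes the value false to it. Passing from $\elz{E}$ to $\elz{E_\Gamma}$ can
therefore only raise the values of leaves. As $\wedge$ and $\vee$ are monotone,
$\elz{E_\Gamma}$ is true, and $\top$ wins by Lemma~\ref{track}(2).
\end{proof}

\section{The completeness of $\CL$}

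\begin{lemma}\label{compl}
If $\CL\nvdash F$, then $F^*$ is not computable for some interpretation $^*$ of
the form described in Theorem~\ref{main}(b).
\end{lemma}

\noindent{\bf Proof idea.} Think of a general atom $P$ as a matrix of
propositions $P^a_b$. In an occurrence of $P$, the environment picks a row and
then the machine picks a column. In an occurrence of $\neg P$ the roles are
reversed. The environment always picks the number of the occurrence. For example,
the three leaves of $\neg P\vee(P\wedge P)$ can only be played down to literals
$\neg P^a_1$, $P^2_b$ and $P^3_{b'}$. These are distinct, so the machine can make
the first complementary to at most one of the others. When it does, the
environment records a match. In this way the environment keeps its record
unprovable, and leads it to a formula that is not stable.

\begin{proof}
Number the occurrences of general literals in $F$ by distinct elements of
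$\{1,\ldots,m\}$, where $m\geq 2$. For each general atom $P$ of $F$ take $m^2$ new
elementary atoms $P^a_b$ ($1\leq a,b\leq m$), all distinct, and form the molecule
\[\widehat P=(P^1_1\sqcup\ldots\sqcup P^1_m)\sqcap\ldots\sqcap
(P^m_1\sqcup\ldots\sqcup P^m_m).\]
For a truth assignment $M$ to the elementary atoms, let $F^M$ be the constant
game obtained from $F$ by reading each $P$ as $\widehat P$ and each elementary
atom as its value in $M$. The legal runs of $F^M$ do not depend on $M$, and we
simply call them legal. They are finite, and there are finitely many of them.

An occurrence of $P$ {\bf ends in} $P^a_b$ once the run at it is
$\seq{\bot a,\top b}$. An occurrence of $\neg P$ ends in $\neg P^a_b$ once the
run at it is $\seq{\top a,\bot b}$. An occurrence that has ended is won iff its
end is true. At one that has not, exactly one player has legal moves. We say that
it is that player's {\bf turn}; by not moving, that player loses the occurrence.

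\medskip\noindent\emph{The counterstrategy.}
Let $\mathcal C$ be the $\bot$-tracker that performs the following round in every
clock cycle of the opposing HPM, for as long as the position is legal. Where
there are several options, it takes the first in some fixed order.
\begin{enumerate}
\item Read.
\item At each surface general literal of $E$ where it is $\bot$'s turn, Play the
number of that occurrence.
\item If two surface general literals of $E$ have complementary ends, Pair them,
replacing each by its end.
\item If $E$ is stable, Step to an unprovable formula.
\end{enumerate}
We check that this is well defined. The end of an occurrence shows the move made
there by $\bot$, which is the number of the occurrence. So distinct occurrences
never have the same end. It follows that
\begin{equation}\label{fresh}
\text{if an unmatched occurrence ends in $L$, then the atom of $L$ does not
occur in $E$.}
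\end{equation}
Indeed, that atom could have entered $E$ only through a match of two occurrences
with ends $L$ and $\neg L$, and the given occurrence would be one of them. By
(\ref{fresh}), instruction~3 does make a match.

Next, $E$ is always unprovable. This is so initially. Instructions 1 and 3 change
$E$ only by $\top$-steps and matches, which preserve unprovability because of
Choose, Switch and Match. And a stable unprovable formula has a $\bot$-step to an
unprovable one because of Wait, so instruction~4 can be obeyed.

Only finitely many records are possible, so instruction~4 can be given by a
finite table, and $\mathcal C$ is algorithmic. Also, $\mathcal C$ never makes the
first illegal move: its moves are well formed by Lemma~\ref{track}(1), and at
leaves it only makes choices when it is its turn.

\medskip\noindent{\bf Claim.} \emph{If a play against $\mathcal C$ generates a
legal run $\Gamma$, then $\top$ loses $\Gamma$ in $F^M$ for some $M$.}

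\medskip
Let $E$ be the final record. From some time on neither the position nor the
record changes, so none of instructions 2--4 applies. By instruction~4, some
assignment $M$ to the elementary atoms of $E$ falsifies $\elz{E}$. Consider the
ends of those surface general literals of $E$ that have ended. By (\ref{fresh}),
their atoms do not occur in $E$. By instruction~3, no two of them are
complementary. We can therefore extend $M$ to all elementary atoms so that all
these ends are false.

In $F^M$, every surface general literal of $E$ is now lost: either its end is
false or, by instruction~2, it is $\top$'s turn there. Any other surface literal
of $E$ is an original literal of $F$ or the end of a matched occurrence, so it is
won iff it is true in $M$. Hence $\elz{E_\Gamma}$ has the value that $\elz{E}$ has
in $M$, namely false. The Claim follows by Lemma~\ref{track}(2).

\medskip\noindent\emph{The interpretation.}
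For each of the finitely many legal runs $\Gamma$, fix an assignment $M(\Gamma)$
such that $\top$ loses $\Gamma$ in $F^{M(\Gamma)}$. If there is none, choose
$M(\Gamma)$ arbitrarily. Let $\mathcal H_1,\mathcal H_2,\ldots$ be an effective
list of all HPMs, and let $e_c$ be the valuation that gives every variable the
value $c$. Let $\Delta_c$ be the run generated when $\mathcal H_c$ plays against
$\mathcal C$ on $e_c$, and let $\Gamma_c$ be its longest legal initial segment.
None of this refers to an interpretation.

Fix a variable $x$. For each elementary atom $p$, including the $P^a_b$, let
\[p^*\text{ be true at }e\quad\text{iff}\quad p\text{ is true in }
M(\Gamma_{e(x)}).\]
For each general atom $P$ of $F$ let $P^*=\widehat P^{\,*}$. This game has the
required form, and it is strict, hence static. Interpret the remaining general
atoms as $\top$. Then $e_c[F^*]=F^{M(\Gamma_c)}$ for every $c$.

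If $\Delta_c$ is illegal, then $\mathcal H_c$ made its first illegal move and
loses. Otherwise $\Delta_c=\Gamma_c$, and $\mathcal H_c$ loses this run in
$e_c[F^*]$ by the Claim and the choice of $M(\Gamma_c)$. So no HPM computes $F^*$.

Finally, each $p^*$ depends on $x$ alone, and is a finite disjunction of
conditions $\Gamma_x=\Gamma$ with $\Gamma$ legal. Such a condition says that
$\Delta_x$ begins with $\Gamma$, but with none of the finitely many longer legal
runs. For a fixed position $\Phi$, the predicate ``$\Delta_x$ begins with
$\Phi$'' is recursively enumerable, because the play of $\mathcal H_x$ against
$\mathcal C$ can be simulated. Thus $p^*$ is a Boolean combination of recursively
enumerable predicates, and is therefore $\Delta_2$.
\end{proof}

\end{document}
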